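\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\New}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

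\title[A Torelli theorem for period polynomials]
{Finite Critical Sampling and a Torelli Theorem for Period Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a Torelli theorem for period polynomials. There is an absolute constant $C$ such that a newform $f$ of level $N$, arbitrary nebentypus, and weight $k\ge CN^C$ is determined, among all newforms, by the zeros of
\[
 r_f(X)=\int_0^{i\infty}f(z)(z-X)^{k-2}\,dz .
\]
The theorem is unconditional, and it covers the levels at which the linear map $f\mapsto r_f$ has a large kernel.

At a fixed level, the amount of data needed does not grow with the weight. If $f\ne g$ are newforms of level $N$ and the same weight, then $r_f$ and $r_g$ have $O_N(1)$ common zeros, and $L(f,s)/L(g,s)$ takes each value at only $O_N(1)$ critical integers $s\ge3k/4$. It follows that in large weight the Hecke field is generated by $O_N(1)$ normalized ratios of untwisted critical values. We also show that, in large weight, derivative period polynomials determine all non-CM newforms of a given weight and level outside a bounded number of twist classes.
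\end{abstract}

\maketitle

\section{Introduction}

The period polynomial
\[
 r_f(X)=\int_0^{i\infty}f(z)(z-X)^{k-2}\,dz
\]
of a newform $f$ of weight $k$ and level $N$ records the critical values $L(f,1),\dots,L(f,k-1)$. We ask whether it determines $f$. Two facts suggest that it might not. First, $r_f$ has only $k-1$ coefficients, whereas the newforms on $\Gamma_0(N)$, for $N$ prime, span a space of dimension about $(N-1)k/12$. Second, the zeros of $r_f$ hardly depend on $f$. Jin~\cite{Jin} proved that for $k\ge4$ they are simple and lie on $|X|=N^{-1/2}$, and that their arguments are within $O(k^{-2})$ of a model set depending only on $k$, $N$, and the root number.

We show that the zeros nevertheless determine $f$ as soon as $k$ exceeds a fixed power of the level. At a fixed level, a bounded number of zeros or of critical values is already enough.

We begin with critical values. A newform is always a normalized primitive holomorphic cusp form $f=\sum a_f(n)q^n$ of weight at least $2$, with arbitrary nebentypus $\chi_f$. Let $\New_k(N)$ be the set of newforms of weight $k$ and level dividing $N$, and put
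\[
 W_k=\{s\in\Z:\ 3k/4\le s\le k-1\},\qquad \#W_k=\lfloor k/4\rfloor .
\]
Call a positive function $M(N,k)$ \emph{moderate} if it satisfies both of the following bounds:
\begin{align}
 \sup_k M(N,k)&<\infty &&\text{for every }N,\label{eq:mod1}\\
 M(N,k)&\le C_\eps N^{C_\eps}k^\eps &&\text{for every }\eps>0\text{ and some }C_\eps .\label{eq:mod2}
\end{align}

\begin{theorem}[Finite critical sampling]
\label{thm:sampling}
For every $t\ge2$ there is a moderate function $M_t$ with the following property. If $f_1,\dots,f_t\in\New_k(N)$ are distinct and $\alpha_1,\dots,\alpha_t\in\C$ are not all zero, then
\[
 \alpha_1L(f_1,s)+\dots+\alpha_tL(f_t,s)
\]
vanishes at no more than $M_t(N,k)$ points of $W_k$.
\end{theorem}

The mechanism is as follows. A Dirichlet series with many real zeros far to the right has exponentially small initial coefficients. A linear dependence among critical values of one parity survives Galois conjugation, so this smallness holds in every complex embedding. Certain determinants of Fourier coefficients are then algebraic integers with all conjugates inside the unit disk, and they must vanish. This contradicts a multiplicity one theorem with a moderate bound, which we prove as Theorem~\ref{thm:separation}.

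The bound~\eqref{eq:mod2} gives our main application.

\begin{theorem}[Torelli theorem for period polynomials]
\label{thm:torelli}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $C$ with the following property. Let $f$ be a newform of level $N$ and weight $k\ge CN^C$. If $g$ is a newform of any weight, level, and nebentypus, and $r_g$ has the same zeros as $r_f$, then $g=f$.
\item For every $t\ge2$ there is a constant $C_t$ such that, for $k\ge C_tN^{C_t}$, the period polynomials of any $t$ distinct forms in $\New_k(N)$ are linearly independent. The same is true of their even parts and of their odd parts.
\end{enumerate}
\end{theorem}

Some condition on the weight is necessary; see Remark~\ref{rem:range}. The bound~\eqref{eq:mod1} gives a finite converse to the rationality theorem of Manin and Shimura. Let $K_f=\Q(a_f(n):n\ge1)$.

\begin{corollary}[Generation of the Hecke field]
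\label{cor:field}
Let $f\in\New_k(N)$. Let $S\subseteq W_k$ consist of more than $M_2(N,k)$ integers of the same parity, and let $s_0\in S$. Then
\[
 K_f=\Q\left((2\pi i)^{s_0-s}\,\frac{L(f,s)}{L(f,s_0)}:\ s\in S\right).
\]
\end{corollary}

We next replace critical values by individual zeros. The polynomial $r_f$ involves two different periods, and its zeros have no known Galois equivariance. The object that does behave well is the pencil
\[
 \mathcal P_f=\{\alpha r_f(X)+\beta r_f(-X):\ \alpha,\beta\in\C\},
\]
which contains $r_f$ and its even and odd parts. We therefore prove a bound that is uniform over the pencil.

\begin{theorem}[Boundedly many common zeros]
\label{thm:zeros}
For every $N$ there is a number $Z(N)$ with the following property. If $f\ne g$ are newforms of level $N$ and the same weight, then
\[
 \deg\gcd(P,R)\le Z(N)
\]
for all nonzero $P\in\mathcal P_f$ and $R\in\mathcal P_g$. In particular, for $k\ge4$, any $Z(N)+1$ zeros of $r_f$ determine $f$ among the newforms of its weight and level.
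\end{theorem}

Common zeros do occur: in level one, every odd part vanishes at $0,\pm\frac12,\pm1,\pm2$; see~\cite{CFI}.

The last result concerns the derivative period polynomials of Diamantis and Rolen~\cite{DR}. In the normalization of~\cite{Jin} these are
\[
 U_{f,m}(z)=\sum_{j=0}^{k-2}\binom{k-2}j\Lambda^{(m)}(f,j+1)z^j,
 \qquad
 \Lambda(f,s)=\Bigl(\frac{\sqrt N}{2\pi}\Bigr)^s\Gamma(s)L(f,s).
\]
No rationality theorem is available for $m\ge1$, and our conclusion allows a bounded exceptional set.

\begin{theorem}[Derivative period polynomials]
\label{thm:derivative}
There is an absolute constant $C$ such that the following holds for $m\ge1$ and $k\ge\max(k_0(m),CN^C)$. Outside at most $C$ twist classes, every non-CM newform $f$ of weight $k$ and level $N$ is determined by the zeros of $U_{f,m}$ among all newforms of that weight and level.
\end{theorem}

The location of the zeros of period polynomials was studied by Conrey, Farmer, and Imamo\u{g}lu~\cite{CFI}, by El-Guindy and Raji~\cite{ER}, and by Jin, Ma, Ono, and Soundararajan~\cite{JMOS}, before the general theorem of~\cite{Jin}. To our knowledge, determination by untwisted periods was previously known only where it follows from a linear injectivity statement. In level one this is the Eichler--Shimura theorem; see~\cite{KZ}. Choie, Park, and Zagier~\cite{CPZ} treated levels $2$, $3$, and $5$, and Fukuhara and Yang~\cite[Remark~2.1]{FY} pointed out the dimension obstruction from level $6$ on for periods of one parity. Wang~\cite{Wang} recently obtained general rank bounds through Chebyshev systems, with applications to fields generated by period ratios. A linear method needs at least as many values as the dimension of the space. That number grows with $k$, and at large level it exceeds the number of critical values.

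A second line of work uses twists. Luo and Ramakrishnan~\cite{LR} determined a newform, and generated its Hecke field, from infinite families of twisted central values. Munshi~\cite{Munshi} gave an effective determination theorem. In level one, Jin~\cite{JinTwists} showed by a $2$-adic method that three fixed quadratic twists suffice for each sign of the functional equation. Theorems~\ref{thm:sampling} and~\ref{thm:zeros} give weight-independent bounds at every level, and they use no twists.

Several ingredients are classical. Lemma~\ref{lem:rolle} is a quantitative form of Laguerre's proof of the rule of signs. The edge decomposition in Section~\ref{sec:zeros} comes from~\cite{ER,JMOS,Jin}. Our Galois-theoretic arguments use the method of Faltings~\cite{Faltings} and Serre. The use of large sieve methods to separate most modular forms by small primes goes back to Duke and Kowalski~\cite{DK}. The main new steps are the passage from critical values to exact relations among Fourier coefficients, and the zero count that is uniform over the pencils.

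Section~\ref{sec:exact} derives exact coefficient relations from critical values. Section~\ref{sec:separation} proves the multiplicity one theorem. Section~\ref{sec:torelli} deduces Theorems~\ref{thm:sampling} and~\ref{thm:torelli} and Corollary~\ref{cor:field}. Sections~\ref{sec:zeros} and~\ref{sec:derivative} prove Theorems~\ref{thm:zeros} and~\ref{thm:derivative}.

\section{From critical values to Fourier coefficients}
\label{sec:exact}

Nothing in this section depends on the level. We first obtain an archimedean estimate, and then use integrality to turn it into an identity.

\subsection{Galois conjugation}

Put $\lambda_f(n)=a_f(n)n^{-(k-1)/2}$. The $a_f(n)$ are algebraic integers, and Deligne's bound~\cite{Deligne} gives $|\lambda_f(n)|\le\tau(n)\le n$, where $\tau$ is the divisor function. For $\sigma\in\Aut(\C)$, the series $f^\sigma=\sum a_f(n)^\sigma q^n$ is a newform of the same weight and level, with nebentypus $\chi_f^\sigma$. We use the untwisted case of~\cite[Theorem~1]{Shimura}.

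\begin{theorem}[Shimura]
\label{thm:shimura}
One can attach numbers $u_f^+,u_f^-\in\C^\times$ to the newforms $f$ so that
\[
 L^{\mathrm{alg}}(f,s):=\frac{L(f,s)}{(2\pi i)^s\,u_f^{\pm}},\qquad \pm1=(-1)^s,
\]
lies in $K_f$ and satisfies $L^{\mathrm{alg}}(f,s)^\sigma=L^{\mathrm{alg}}(f^\sigma,s)$ for all integers $1\le s\le k-1$ and all $\sigma\in\Aut(\C)$.
\end{theorem}

Termwise integration gives
\begin{equation}
 r_f(X)=\frac{(k-2)!}{(-2\pi i)^{k-1}}\sum_{j=0}^{k-2}L(f,k-1-j)\frac{(2\pi iX)^j}{j!}.
 \label{eq:rf}
\end{equation}
Thus $\mathcal P_f$ is spanned by the even and odd parts of $\sum_jL^{\mathrm{alg}}(f,k-1-j)X^j/j!$. If $\sigma$ acts on polynomials coefficientwise, it follows that
\begin{equation}
 \sigma(\mathcal P_f)=\mathcal P_{f^\sigma}.
 \label{eq:pencil-galois}
\end{equation}

\subsection{Real zeros and exact relations}

\begin{lemma}[Quantitative rule of signs]
\label{lem:rolle}
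Let $M\ge2$ be an integer and let $x_0\ge M+2$. Suppose that $|c_n|\le n$ and that $D(x)=\sum c_nn^{-x}$ has $M$ distinct zeros in $[x_0,\infty)$. Then
\[
 |c_\nu|\le2M^{2M}(\nu/M)^{x_0}\qquad(1\le\nu\le M).
\]
\end{lemma}

\begin{proof}
By taking real and imaginary parts, it suffices to treat real $c_n$ and prove the bound without the factor $2$. By Rolle's theorem, the operator
\[
 \frac d{dx}+\log m=m^{-x}\circ\frac d{dx}\circ m^x
\]
lowers the number of zeros in $[x_0,\infty)$ by at most one. Apply it for each of the $M-1$ integers $m\le M$ other than $\nu$. We obtain $x\ge x_0$ such that
\[
 c_\nu\nu^{-x}\prod_{m\ne\nu}\log\frac m\nu
 =-\sum_{n>M}c_nn^{-x}\prod_{m\ne\nu}\log\frac mn .
\]
Here $|\log(m/\nu)|\ge1/M$ and $|\log(m/n)|\le n$. Hence
\[
 |c_\nu|\le\nu^xM^{M-1}\sum_{n>M}n^{M-x}\le\nu^xM^{M-1}M^{M+1-x}\le M^{2M}(\nu/M)^{x_0}.\qedhere
\]
\end{proof}

\begin{proposition}[Transfer of linear dependence]
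\label{prop:transfer}
Let $t,B\ge2$ be integers, put $M=2B^{2t+1}$, and assume $k\ge18M\log M$. Let $f_1,\dots,f_t$ be newforms of weight $k$, and let $S\subseteq W_k$ consist of $M$ integers of the same parity. If the matrix $(L(f_i,s))_{i\le t,\,s\in S}$ has rank less than $t$, then so does $(a_{f_i}(n))_{i\le t,\,n\le B}$.
\end{proposition}

\begin{proof}
Let $\Delta$ be a $t\times t$ minor of the second matrix. Choose $\alpha_i$ with $\max|\alpha_i|=1$ and $\sum_i\alpha_iL(f_i,s)=0$ on $S$, and put
\[
 c_n=\frac1t\sum_i\alpha_i\lambda_{f_i}(n).
\]
Then $|c_n|\le n$, and $\sum c_nn^{-x}$ vanishes at the $M$ points $x=s-(k-1)/2$ with $s\in S$. These points exceed $k/4\ge M+2$. By Lemma~\ref{lem:rolle},
\[
 |c_n|\le2M^{2M}(B/M)^{k/4}=2M^{2M}2^{-k/4}B^{-tk/2}\qquad(n\le B).
\]
Remove the factor $n^{(k-1)/2}$ from each column of $\Delta$. Then replace a row with $|\alpha_i|=1$ by the row $(tc_n)$, which does not change the modulus of the determinant. The remaining entries have modulus at most $B$, so
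\[
 |\Delta|\le B^{t(k-1)/2}\,t!\,B^{t-1}\,t\max_{n\le B}|c_n|
 \le2t\cdot t!\,B^{t/2}M^{2M}2^{-k/4}\le M^{3M}2^{-k/4}<1 .
\]

All elements of $S$ have the same parity, so $(L(f_i,s))$ and $(L^{\mathrm{alg}}(f_i,s))$ differ by nonzero row and column factors. By Theorem~\ref{thm:shimura}, the hypothesis therefore also holds for $f_1^\sigma,\dots,f_t^\sigma$, for every $\sigma$. Hence $|\Delta^\sigma|<1$ for every $\sigma$. Since $\Delta$ is an algebraic integer, $\Delta=0$.
\end{proof}

\section{Separation of newforms by small primes}
\label{sec:separation}

To use Proposition~\ref{prop:transfer}, we must distinguish newforms by coefficients whose index is at most a small power of $k$. The Sturm bound is linear in $k$ and does not suffice.

Say that a prime $p\nmid N$ \emph{separates} $f,g\in\New_k(N)$ if
\[
 (a_f(p),\chi_f(p))\ne(a_g(p),\chi_g(p)).
\]
In that case $a_f(n)\ne a_g(n)$ for $n=p$ or $n=p^2$. Let $b(N,k)$ be the least integer $b\ge2$ such that any two distinct forms in $\New_k(N)$ are separated by a prime $p\le b$, $p\nmid N$. It is finite by strong multiplicity one.

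\begin{theorem}[Moderate multiplicity one]
\label{thm:separation}
The function $b(N,k)$ is moderate.
\end{theorem}

Write $G=\Gal(\overline\Q/\Q)$, and fix an embedding $\overline\Q\to\overline\Q_\ell$ for each prime $\ell$. Let $\rho_f$ be the $\ell$-adic representation attached to $f\in\New_k(N)$. It is irreducible and unramified outside $N\ell$, and Frobenius at $p\nmid N\ell$ has characteristic polynomial $X^2-a_f(p)X+\chi_f(p)p^{k-1}$; see~\cite{Ribet}.

\subsection{A bound independent of the weight}

\begin{proposition}
\label{prop:weightfree}
For every $N$, one has $\sup_kb(N,k)<\infty$.
\end{proposition}

\begin{proof}
Fix a prime $\ell\ge5$ not dividing $N$. Up to a twist by a power of the cyclotomic character, every mod~$\ell$ eigenvalue system of level $N$ occurs in weight at most $\ell+1$ \cite[Theorem~3.4]{Edixhoven}. Thus only finitely many semisimplified residual representations arise as $k$ varies. Let $L_0$ be the finite Galois extension of $\Q$ that they cut out. Define $L_{i+1}$ to be the maximal abelian extension of $L_i$ of exponent $\ell$ unramified outside $N\ell$. Each $L_i$ is Galois over $\Q$, and it is finite by the Hermite--Minkowski theorem. Choose a finite set $\Sigma$ of primes not dividing $N\ell$ whose Frobenius classes cover $\Gal(L_7/\Q)$. This set is independent of $k$.

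Let $f,g\in\New_k(N)$ satisfy $a_f(p)=a_g(p)$ for all $p\in\Sigma$. Choose stable lattices $T_f,T_g$ over the ring of integers $\mathcal O$ of a finite extension of $\Q_\ell$, with uniformizer $\varpi$. Put $T=T_f\oplus T_g$, and let
\[
 \mathcal A\subseteq\End(T_f)\times\End(T_g)
\]
be the $\mathcal O$-span of the image of $G$. It is an algebra, free of rank at most $8$ over $\mathcal O$.

Let $I\subset\mathcal A$ be the annihilator of the composition factors of $T/\varpi T$. Then $I^4T\subseteq\varpi T$, so
\[
 I^{4n}\subseteq\mathcal A\cap\varpi^n\End(T)\subseteq\varpi\mathcal A
\]
for large $n$. The image $J$ of $I$ in $\mathcal A/\varpi\mathcal A$ is therefore nilpotent. This algebra has dimension at most $8$, so $J^8=0$.

The group $\Gal(\overline\Q/L_0)$ maps into $1+J$, and each quotient $(1+J^i)/(1+J^{i+1})$ is abelian and killed by $\ell$. By induction, $\Gal(\overline\Q/L_i)$ maps into $1+J^{i+1}$. Hence $G\to(\mathcal A/\varpi\mathcal A)^\times$ factors through $\Gal(L_7/\Q)$. The Frobenius elements above primes in $\Sigma$ thus span $\mathcal A/\varpi\mathcal A$, and by Nakayama's lemma they span $\mathcal A$. The linear form $\tr\rho_f-\tr\rho_g$ vanishes on them, so it vanishes identically. By strong multiplicity one, $f=g$.
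\end{proof}

\begin{remark}[Relation to Hecke algebras]
Proposition~\ref{prop:weightfree} is a form of the known Noetherian property of the $\ell$-adic Hecke algebra of fixed tame level; see~\cite{Emerton}. For an explicit statement in level one, based on work of Nicolas and Serre, see~\cite{JinTwists}. The resulting bound grows very rapidly with $N$, and the polynomial bound~\eqref{eq:mod2} needs a separate argument.
\end{remark}

\subsection{Pairs with nearly equal eigenvalues}

Let $f,g\in\New_k(N)$ be distinct and non-CM, and suppose that $\chi_f=\chi_g$ as characters modulo $N$. We use the following facts.
\begin{enumerate}
\item[(a)] The adjoint lift $\Ad f$ is cuspidal on $\GL_3$, with coefficient $|\lambda_f(p)|^2-1$ at $p\nmid N$ \cite{GJ}. It determines $f$ up to twist \cite[Theorem~4.1.2]{Ramakrishnan}.
\item[(b)] If $g$ is not a twist of $f$, then $f\boxtimes\bar g$ is cuspidal on $\GL_4$, with coefficient $\lambda_f(p)\overline{\lambda_g(p)}$ at $p\nmid N$ \cite[Theorem~M]{Ramakrishnan}.
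\item[(c)] If $g$ is the twist of $f$ by $\psi$, then $\psi$ is a nontrivial quadratic character unramified outside $N$, and $f\boxtimes\bar g=\psi\boxplus(\psi\otimes\Ad f)$.
\end{enumerate}
Let $\pi$ be any of the cuspidal representations $\Ad f$, $f\boxtimes\bar g$, $\psi$, $\psi\otimes\Ad f$ arising here. Then $L(s,\pi)$ is entire. Its local roots have modulus at most one, and its gamma factor has poles only at nonpositive integers. Its conductor divides $N^4$ \cite{BH}, so its analytic conductor is $O(N^4k^2)$.

We also use the log-free density theorem of Brumley, Thorner, and Zaman~\cite{BTZ}, which is unconditional in degree at most $4$; see also~\cite{TZ}. It gives an absolute constant $c$ such that
\begin{equation}
 \sum_\pi\#\{\rho:\ L(\rho,\pi)=0,\ \re\rho\ge1-\delta,\ |\im\rho|\le1\}\ll Q^{c\delta}
 \qquad(0\le\delta\le\tfrac12).
 \label{eq:density}
\end{equation}
Here $\pi$ runs over the cuspidal representations of $\GL_n$ over $\Q$, for $n\le4$, with central character of finite order and analytic conductor at most $Q$.

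Fix a smooth function $\varphi\ge0$ supported in $(1/2,1)$ with $\int\varphi=1$, and put
\[
 \Phi(z)=\int\varphi(u)e^{zu}\,du,
 \qquad
 S_y(\pi)=\sum_p\lambda_\pi(p)\frac{\log p}{p\log y}\,\varphi\Bigl(\frac{\log p}{\log y}\Bigr).
\]
The function $\Phi$ is positive on the real line, and $\Phi(z)\ll e^{\re z/2}(1+|z|)^{-2}$ for $\re z\le0$.

\begin{lemma}[Explicit formula]
\label{lem:explicit}
Let $A,K\ge1$ and $\log y\ge2K$, and put
\[
 \mathcal B=\{s:\ \re s\ge1-K/\log y,\ |\im s|\le1\}.
\]
If $\pi$ is one of the cuspidal representations in \textup{(a)--(c)} and has analytic conductor at most $y^A$, then
\[
 S_y(\pi)=-\sum_{\substack{\rho\in\mathcal B\\L(\rho,\pi)=0}}\Phi\bigl((\rho-1)\log y\bigr)
 +O\Bigl(Ae^{-K/2}+\frac A{\log y}\Bigr),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $\eta=1/\log y$. Higher prime powers contribute $O(y^{-1/4})$, so Mellin inversion gives
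\[
 S_y(\pi)=-\frac1{2\pi i}\int_{(2)}\frac{L'}L(s,\pi)\,\Phi\Bigl(\frac{s-1}\eta\Bigr)ds+O(y^{-1/4}).
\]
Move the contour to $\re s=-1/4$. There the functional equation gives $L'/L\ll A\log y+\log(2+|s|)$. The new integral and a possible trivial zero at $0$ contribute $O(A\eta)$. Thus
\[
 S_y(\pi)=-\sum_\rho\Phi\bigl((\rho-1)/\eta\bigr)+O(A\eta),
\]
where $\rho$ runs over the nontrivial zeros. The Hadamard factorization gives the standard bounds \cite[Section~5.3]{IK}
\[
 \sum_{|\im\rho|>1}\frac1{|\im\rho|^2}\ll\frac A\eta,
 \qquad
 \sum_\rho\re\frac1{1+\eta-\rho}\ll\frac A\eta .
\]
By the first bound, the zeros with $|\im\rho|>1$ contribute $O(A\eta)$. Any other zero outside $\mathcal B$ has $\re\rho<1-K\eta$, and hence
\[
 \Phi\Bigl(\frac{\rho-1}\eta\Bigr)\ll\frac{e^{-K/2}\eta^2}{|1+\eta-\rho|^2}\le e^{-K/2}\eta\,\re\frac1{1+\eta-\rho}.
\]
By the second bound, these zeros contribute $O(Ae^{-K/2})$.
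\end{proof}

\begin{proposition}[Boundedly many close pairs up to twist]
\label{prop:close}
For $0<\eps\le1$ there are constants $C_0$ and $D$, depending only on $\eps$, with the following property. Let $y\ge C_0N^{C_0}k^\eps$. Consider all pairs of distinct non-CM forms $f,g\in\New_k(N)$ such that $\chi_f=\chi_g$ modulo $N$ and
\[
 |\lambda_f(p)-\lambda_g(p)|\le\tfrac1{10}\qquad(\sqrt y<p\le y).
\]
As $(f,g)$ runs over these pairs, $\Ad f$ takes at most $D$ values.
\end{proposition}

\begin{proof}
For large $C_0$, we have $\sqrt y\ge N$, and all analytic conductors in (a)--(c) are at most $y^A$ with $A=7/\eps$. Choose first $K$ and then $C_0$ so large that Lemma~\ref{lem:explicit} applies with an error term of modulus at most $1/10$. Call $\pi$ \emph{exceptional} if $L(s,\pi)$ has a zero in $\mathcal B$. By~\eqref{eq:density}, there are $O(e^{cAK})=O_\eps(1)$ exceptional representations. Every other $\pi$ satisfies $|S_y(\pi)|\le1/10$.

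The character $\psi$ in (c) has conductor at most $N^4$. If $C_0$ is large in terms of $K$, the classical zero-free region shows that every zero of $L(s,\psi)$ in $\mathcal B$ is real. Such a zero makes a negative contribution in Lemma~\ref{lem:explicit}. Hence $S_y(\psi)\le1/10$ in all cases.

Let $(f,g)$ be one of the pairs. For $\sqrt y<p\le y$,
\[
 \re\bigl(\lambda_f(p)\overline{\lambda_g(p)}\bigr)-\bigl(|\lambda_f(p)|^2-1\bigr)\ge\tfrac45 .
\]
By Mertens' theorem, the weights in $S_y$ sum to $1+O(1/\log y)$. Therefore, for large $C_0$,
\[
 \re S_y(f\boxtimes\bar g)-S_y(\Ad f)\ge\tfrac34 .
\]
In case (b), it follows that $\Ad f$ or $f\boxtimes\bar g$ is exceptional. In case (c), it follows that $\Ad f$ or $\psi\otimes\Ad f$ is exceptional.

It remains to see that each exceptional $\pi$ accounts for at most two values of $\Ad f$. If $\pi$ is $\Ad f$ or $\psi\otimes\Ad f$, then $\Ad f$ is the twist of $\pi$ by its central character. If $\pi=f\boxtimes\bar g$, then, because $\chi_f=\chi_g$, the exterior squares of the Satake parameters of $\pi$ at $p\nmid N$ are the Satake parameters of $\Ad f\boxplus\Ad g$. By strong multiplicity one for isobaric sums~\cite{JS}, $\pi$ determines the set $\{\Ad f,\Ad g\}$.
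\end{proof}

The following observation handles pairs in which only one form has CM.

\begin{lemma}
\label{lem:twist}
Let $f,g\in\New_k(N)$, where $g$ has CM and $f$ does not. There is a non-CM form $f'\in\New_k(N^2)$ with $f'\ne f$ such that, for all $p\nmid N$,
\[
 \chi_{f'}(p)=\chi_f(p),\qquad|\lambda_f(p)-\lambda_{f'}(p)|\le2|\lambda_f(p)-\lambda_g(p)| .
\]
\end{lemma}

\begin{proof}
The quadratic character $\psi$ of the CM field of $g$ has conductor dividing $N$, and $\lambda_g(p)=0$ when $\psi(p)=-1$. Take for $f'$ the newform attached to $f\otimes\psi$.
\end{proof}

\subsection{Coefficient fields of bounded degree}

\begin{lemma}[Small Frobenius elements]
\label{lem:chebotarev}
Let $L/\Q$ be Galois of degree at most $n$ and unramified outside $2N$. Every conjugacy class of $\Gal(L/\Q)$ is the Frobenius class of a prime $p\nmid2N$ with $p\le C_nN^{C_n}$.
\end{lemma}

\begin{proof}
Adjoin to $L$ the square root of the product of the primes dividing $2N$. The resulting Galois field $L'$ ramifies at exactly those primes, and $|\operatorname{disc}L'|\le(4nN)^{2n}$ by~\cite[Proposition~6]{Serre}. By Lagarias, Montgomery, and Odlyzko~\cite[Theorem~1.1]{LMO}, each class of $\Gal(L'/\Q)$ is the Frobenius class of an unramified prime $p\le2|\operatorname{disc}L'|^{c'}$, with $c'$ absolute.
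\end{proof}

\begin{lemma}[Faltings' lemma in bounded degree]
\label{lem:faltings}
For every $e$ there is a constant $C'_e$ with the following property. Let $\rho_1,\rho_2$ be semisimple four-dimensional $2$-adic representations of $G$, unramified outside $2N$. Suppose that their traces lie in an extension $E/\Q_2$ of degree at most $e$. If the traces agree at Frobenius for all $p\nmid2N$ with $p\le C'_eN^{C'_e}$, then they agree on $G$.
\end{lemma}

\begin{proof}
Put $\rho=\rho_1\oplus\rho_2$. The $\overline\Q_2$-span of $\rho(G)$ is a semisimple algebra of dimension at most $32$, so its trace form is nondegenerate. Choose a basis of the form $\rho(g_i)$. The coordinates of any $\rho(g)$ solve a nonsingular linear system with entries $\tr\rho(g_ig_j)$ and $\tr\rho(gg_j)$, so they lie in $E$.

The $\Z_2$-span $\mathcal A$ of $\rho(G)$ preserves a lattice. It is therefore a free $\Z_2$-module, of rank at most $32e$. The map $G\to(\mathcal A/2\mathcal A)^\times$ cuts out a field of degree at most $2^{32e}$, unramified outside $2N$. By Lemma~\ref{lem:chebotarev}, the Frobenius elements in the statement span $\mathcal A/2\mathcal A$, and hence $\mathcal A$. Thus the $\Z_2$-linear map $\tr\rho_1-\tr\rho_2$ vanishes on $\mathcal A$.
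\end{proof}

\subsection{The polynomial bound}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Proposition~\ref{prop:weightfree} gives~\eqref{eq:mod1}. For~\eqref{eq:mod2}, fix $0<\eps\le1$ and put $y=CN^Ck^\eps$, with $C$ large in terms of $\eps$. Suppose that distinct $f,g\in\New_k(N)$ are separated by no prime $p\le y$. Since $y\ge N$, we have $\chi_f=\chi_g$ modulo $N$. We derive a contradiction in each of three cases.

\medskip
\noindent\emph{Case 1: Neither form has CM.}
For $p\nmid N$ put
\[
 \theta_f(p)=\frac{a_f(p)^2}{\chi_f(p)p^{k-1}}=|\lambda_f(p)|^2,
\]
and let $F_f$ be the number field generated by these values. Since $\theta_f(p)^\sigma=\theta_{f^\sigma}(p)$, distinct embeddings of $F_f$ give distinct representations $\Ad f^\sigma$. For every $\sigma$, the pair $(f^\sigma,g^\sigma)$ satisfies the hypotheses of Proposition~\ref{prop:close}. Hence $[F_f:\Q]\le D$, and by symmetry $[F_g:\Q]\le D$.

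Take $\ell=2$. The semisimple representation $\rho_f\otimes\rho_f^\vee$ has Frobenius traces $\theta_f(p)$. By the Chebotarev density theorem, all traces of $\rho_f\otimes\rho_f^\vee$ and $\rho_g\otimes\rho_g^\vee$ lie in an extension of $\Q_2$ of degree at most $D^2$. As $D$ does not depend on $C$, we may take $C$ large enough for Lemma~\ref{lem:faltings} to apply. It gives $\theta_f(p)=\theta_g(p)$ for all $p\nmid2N$. So $\Ad f\cong\Ad g$, and $g$ is the twist of $f$ by a quadratic character $\psi$ unramified outside $N$.

For $p\le y$ with $p\nmid2N$, we have $\psi(p)a_f(p)=a_f(p)$ and hence $\psi(p)\theta_f(p)=\theta_f(p)$. Apply Lemma~\ref{lem:faltings} to $\rho_f\otimes\rho_f^\vee$ and its twist by $\psi$. The last identity then holds for all $p\nmid2N$. At each such prime either $\psi(p)=1$ or $a_f(p)=0$, so $a_f(p)=a_g(p)$. This forces $f=g$.

\medskip
\noindent\emph{Case 2: Exactly one form has CM.}
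Say that $g$ has CM. No prime $p\le y$ separates $f$ from the form $f'$ of Lemma~\ref{lem:twist}. After doubling $C$, this contradicts Case~1 at level $N^2$.

\medskip
\noindent\emph{Case 3: Both forms have CM.}
We recall the description of CM forms~\cite{Ribet}. One has $f=\sum_{\mathfrak a}\xi(\mathfrak a)q^{\Nm\mathfrak a}$, where $\xi$ is a primitive Hecke character of an imaginary quadratic field $F\subset\C$ with infinity type $\alpha\mapsto\alpha^{k-1}$. Both the discriminant of $F$ and the conductor of $\xi$ divide $N$. Let $p\nmid N$. If $p$ is inert, then $a_f(p)=0$ and $\xi((p))=-\chi_f(p)p^{k-1}$. If $p=\mathfrak p\bar{\mathfrak p}$ splits, the roots of the Hecke polynomial are $\xi(\mathfrak p)$ and $\xi(\bar{\mathfrak p})$. In the ring of all algebraic integers these roots generate the distinct ideals $\mathfrak p^{k-1}$ and $\bar{\mathfrak p}^{k-1}$. In particular $a_f(p)\ne0$.

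Let $(F',\xi')$ be the corresponding data for $g$. If $F\ne F'$, Lemma~\ref{lem:chebotarev} gives a prime $p\le y$, $p\nmid2N$, that splits in $F$ and is inert in $F'$. This prime separates $f$ and $g$. So $F=F'$, and $\xi/\xi'$ is a ray class character modulo $N$. For $p\le y$ with $p\nmid N$, the two Hecke polynomials agree. Comparing the ideals generated by their roots in the split case, and their constant terms in the inert case, we find that $\xi/\xi'$ is trivial on the primes above $p$.

It now suffices to show that each ray class modulo $N$ contains an integral ideal of norm $O(N^4)$. Let $\mathfrak c$ be an integral ideal prime to $N$. By Minkowski's bound there is an integral ideal $\mathfrak a$ with $\Nm\mathfrak a\le\sqrt N$ and $\mathfrak a\mathfrak c=(\beta)$. Choose a nonzero $\alpha\equiv\beta$ modulo $N\Nm\mathfrak a$ with $|\alpha|\ll N^2$. Then $\alpha\in\mathfrak a$ and $\alpha/\beta-1\in N\mathfrak c^{-1}$. So $(\alpha)\mathfrak a^{-1}=(\alpha/\beta)\mathfrak c$ is an ideal of the required kind. Hence $\xi=\xi'$ and $f=g$.
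\end{proof}

\section{Critical sampling and the Torelli theorem}
\label{sec:torelli}

We now combine Sections~\ref{sec:exact} and~\ref{sec:separation}. Sums and products of moderate functions are moderate. If $u$ and $v\ge1$ are moderate, then so is
\begin{equation}
 \max_{N'\le v(N,k)}u(N',k).
 \label{eq:substitution}
\end{equation}
Indeed, \eqref{eq:mod1} is clear. For~\eqref{eq:mod2}, first bound $u$ by $C(N')^Ck^{\eps/2}$, and then apply~\eqref{eq:mod2} to $v$ with exponent $\eps/(2C)$.

\begin{lemma}[Independence of coefficient vectors]
\label{lem:independent}
For every $t\ge2$ there is an integer-valued moderate function $B_t\ge2$ such that, for distinct $f_1,\dots,f_t\in\New_k(N)$, the matrix $(a_{f_i}(n))_{i\le t,\,n\le B_t(N,k)}$ has rank $t$.
\end{lemma}

\begin{proof}
Put $N_1=N$. For $j=2,\dots,t$ in turn, choose a prime $p_j\nmid N_{j-1}$ with $p_j\le b(N_{j-1},k)$ that separates $f_1$ and $f_j$, and put $N_j=N_{j-1}p_j$. By Theorem~\ref{thm:separation} and~\eqref{eq:substitution}, $N_t^2$ is bounded by a moderate function $B_t$.

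Choose $n_j\in\{p_j,p_j^2\}$ with $a_{f_1}(n_j)\ne a_{f_j}(n_j)$. The vector
\[
 \Bigl(\prod_{j=2}^t\bigl(a_{f_i}(n_j)-a_{f_j}(n_j)\bigr)\Bigr)_{1\le i\le t}
\]
is a nonzero multiple of the first standard basis vector. The $n_j$ are pairwise coprime, so by multiplicativity this vector is a combination of columns with index at most $n_2\cdots n_t\le B_t$. The other basis vectors are obtained in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Put $M=2B_t(N,k)^{2t+1}$ and $M_t(N,k)=5M\log M$. This function is moderate. If $k<18M\log M$, then $\#W_k\le M_t(N,k)$ and there is nothing to prove. Otherwise Proposition~\ref{prop:transfer} and Lemma~\ref{lem:independent} show that the combination has fewer than $M$ zeros of each parity in $W_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
Apply~\eqref{eq:mod2} to $M_t$ with $\eps=1/2$. If $k\ge C_tN^{C_t}$ with $C_t$ large, then $W_k$ contains more than $M_t(N,k)$ integers of each parity. By~\eqref{eq:rf}, a linear relation among the even parts, or among the odd parts, would hold for all critical values of one parity. This contradicts Theorem~\ref{thm:sampling} and proves (2).

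For (1), we use Jin's theorem \cite[Theorem~1.3 and Corollary~5.7]{Jin}: the period polynomial of a newform of weight $k\ge4$ and level $N$ has $k-2$ simple zeros, all on $|X|=N^{-1/2}$. If $r_g$ has the same zeros as $r_f$, then $\deg r_g\ge2$, so $g$ has weight at least $4$. The number of zeros shows that $g$ has weight $k$, and their modulus shows that it has level $N$. By simplicity, $r_g$ is proportional to $r_f$. Part~(2) with $t=2$ gives $g=f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
The Euler product shows that $L(f,s_0)\ne0$. The displayed numbers equal $L^{\mathrm{alg}}(f,s)/L^{\mathrm{alg}}(f,s_0)$, so they lie in $K_f$. If $\sigma\in\Aut(\C)$ fixes all of them, then Theorem~\ref{thm:shimura} shows that $L(f^\sigma,s)$ and $L(f,s)$ are proportional on $S$. Theorem~\ref{thm:sampling} gives $f^\sigma=f$, so $\sigma$ fixes $K_f$.
\end{proof}

\begin{remark}[The range of weights]
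\label{rem:range}
Suppose that $k=4$, the nebentypus is trivial, and the root number is $-1$. The functional equation then makes $r_f$ a multiple of $1+NX^2$, so all such forms of level $N$ have the same zeros. Thus Theorem~\ref{thm:torelli} fails without a condition on $k$. We do not know whether an absolute lower bound on $k$ suffices. Under the Riemann hypothesis for Rankin--Selberg $L$-functions, two newforms of level $N$ are separated by a prime $p\ll\log^2(Nk)$ \cite[Proposition~5.22]{IK}. Proposition~\ref{prop:transfer} then gives part~(1) for $k\ge C(\log3N)^C$.
\end{remark}

\section{Common zeros of period polynomials}
\label{sec:zeros}

The localization theorems of~\cite{JMOS,Jin} approximate half of the period polynomial by a single exponential, which does not depend on $f$. Here we keep enough further terms to detect a coefficient at which $f$ and $g$ differ.

\subsection{The edge expansion}

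Let $f$ have level $N$, and put
\[
 d=k-2,\qquad a=\frac{2\pi}{\sqrt N},\qquad c_j=L(f,k-1-j)\frac{a^j}{j!},\qquad p_f(w)=\sum_{j=0}^dc_jw^j .
\]
By~\eqref{eq:rf}, $r_f(X)$ is a nonzero multiple of $p_f(i\sqrt NX)$. For real $s$ the functional equation reads $\Lambda(f,s)=\epsilon_f\overline{\Lambda(f,k-s)}$, with $|\epsilon_f|=1$. Since $c_j=a^{k-1}\Lambda(f,k-1-j)/(j!\,(d-j)!)$, we get $c_{d-j}=\epsilon_f\overline{c_j}$.

Let $q_f(w)=\sum_{j\le d/2}c_jw^j$, with the term $j=d/2$ halved when $d$ is even. Let $\bar q_f$ be the polynomial with conjugate coefficients. Then
\begin{equation}
 p_f(w)=q_f(w)+\epsilon_fw^d\,\bar q_f(1/w).
 \label{eq:edge}
\end{equation}
Finally put $x_f(n)=a_f(n)n^{1-k}$. Thus $x_f(1)=1$ and $|x_f(n)|\le n^{(3-k)/2}$.

\begin{lemma}[Edge expansion to any order]
\label{lem:edge}
Fix $N$ and an integer $M\ge2$. For $k\ge10$ and $|w|\le3$,
\[
 q_f(w)=\sum_{n\le M}x_f(n)e^{anw}+O_{M,N}(M^{-k/2}).
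\]
\end{lemma}

\begin{proof}
For $j\le k/4$, Deligne's bound gives
\[
 \Bigl|L(f,k-1-j)-\sum_{n\le M}x_f(n)n^j\Bigr|
 \le\sum_{n>M}\tau(n)n^{j-(k-1)/2}\le\zeta(2)^2M^{j+(5-k)/2}.
\]
After multiplication by $(3a)^j/j!$, these errors sum to $O_M(M^{-k/2})$. For $k/4<j\le d/2$, the convexity bound \cite[Chapter~5]{IK} gives $L(f,k-1-j)\ll_Nk$. Hence the terms of degree $j>k/4$, both in $q_f$ and in the Taylor series of the exponentials, contribute
\[
 \ll_{M,N}k\sum_{j>k/4}\frac{(3aM)^j}{j!}\ll_{M,N}M^{-k/2}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:exponentials}
The functions $e^{a(mw+n/w)}$, for $(m,n)\in\Z^2$, are linearly independent on $\C^\times$.
\end{lemma}

\begin{proof}
Write a nontrivial combination as $\sum_me^{amw}h_m(1/w)$, where $h_m(v)=\sum_n\gamma(m,n)e^{anv}$. Take the largest $m$ with $h_m\not\equiv0$. As $w\to+\infty$, $|h_m(1/w)|$ is bounded below by a negative power of $w$. This term therefore dominates all the others.
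\end{proof}

\subsection{Elimination of the weight}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Fix $N$. Suppose that $\deg\gcd(P,R)\to\infty$ along a sequence of quadruples $(f,g,P,R)$ as in the theorem. Then $k\to\infty$. Put
\[
 B=\sup_kb(N,k)^2,\qquad M=2B^2 .
\]
These numbers are finite by Proposition~\ref{prop:weightfree}. Implied constants below depend only on $N$.

\medskip
\noindent\emph{Step 1: Choice of an embedding.}
There is $n_0\le B$ such that $a_f(n_0)-a_g(n_0)$ is a nonzero algebraic integer. Some conjugate of it has modulus at least one. Applying $\sigma\in\Aut(\C)$ preserves the degree of a greatest common divisor. By~\eqref{eq:pencil-galois}, we may therefore replace each quadruple by a conjugate and assume that
\begin{equation}
 |x_f(n_0)-x_g(n_0)|\ge n_0^{1-k}\ge B^{-k}.
 \label{eq:gap}
\end{equation}

Pass to the variable $w$, and rescale so that $P(w)=\alpha p_f(w)+\beta p_f(-w)$ with $\max(|\alpha|,|\beta|)=1$. By~\eqref{eq:edge}, $P(w)=P_0(w)+w^dP_1(1/w)$, where
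\[
 P_0(w)=\alpha q_f(w)+\beta q_f(-w),\qquad
 P_1(w)=\epsilon_f\bigl(\alpha\bar q_f(w)+(-1)^d\beta\bar q_f(-w)\bigr).
\]
Lemma~\ref{lem:edge} gives, for $|w|\le3$ and $i=0,1$,
\begin{equation}
 P_i(w)=\sum_{0<|n|\le M}u_i(n)e^{anw}+O(M^{-k/2}).
 \label{eq:Pi}
\end{equation}
Here $u_0(n)=\alpha x_f(n)$ and $u_0(-n)=\beta x_f(n)$ for $n\ge1$, and $|u_1(n)|=|u_0(n)|$ for all $n$. Define $R_0,R_1$ and $v_0,v_1$ from $R$ in the same way.

\medskip
\noindent\emph{Step 2: Zeros far from the unit circle.}
The polynomials $P_i$ have degree at most $d/2$ and are bounded on $|w|=1$. By the maximum principle, $w^dP_i(1/w)\ll|w|^{d/2}$ for $|w|\le1$. Pass to a subsequence along which the numbers $u_i(\pm1)$ converge. By~\eqref{eq:Pi}, each of $P(w)$ and $w^dP(1/w)$ then converges uniformly on $|w|\le2/3$ to a nonzero combination of $e^{aw}$ and $e^{-aw}$. By Hurwitz's theorem, $P$ has boundedly many zeros in $|w|\le1/2$ and in $|w|\ge2$.

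\medskip
\noindent\emph{Step 3: Zeros near the unit circle.}
The factor $w^d$ cancels in
\[
 \Psi(w):=P(w)R_1(1/w)-R(w)P_1(1/w)=P_0(w)R_1(1/w)-R_0(w)P_1(1/w).
\]
Every zero of $\gcd(P,R)$ in $\C^\times$ is a zero of $\Psi$ of at least the same multiplicity. On the annulus $1/3\le|w|\le3$, equation~\eqref{eq:Pi} gives
\[
 \Psi(w)=\sum_{0<|m|,|n|\le M}\gamma(m,n)e^{a(mw+n/w)}+O(M^{-k/2}),
\]
where $\gamma(m,n)=u_0(m)v_1(n)-v_0(m)u_1(n)$. Choose $\mu,\nu\in\{\pm1\}$ with $|u_0(\mu)|=|v_1(\nu)|=1$. Then
\[
 \gamma(\mu n_0,\nu)-x_g(n_0)\gamma(\mu,\nu)=u_0(\mu)v_1(\nu)\bigl(x_f(n_0)-x_g(n_0)\bigr).
\]
Since $|x_g(n_0)|\le1$, the bound~\eqref{eq:gap} shows that $H:=\max|\gamma(m,n)|\ge B^{-k}/2$. On the other hand, $M^{-k/2}=2^{-k/2}B^{-k}$. Consequently
\[
 \frac{\Psi(w)}H=\sum_{0<|m|,|n|\le M}\frac{\gamma(m,n)}He^{a(mw+n/w)}+O(2^{-k/2}).
\]
Along a further subsequence, the coefficient vectors converge to a vector of maximum norm one. By Lemma~\ref{lem:exponentials}, $\Psi/H$ converges uniformly on the annulus to a nonzero holomorphic function. By Hurwitz's theorem, $\Psi$ has boundedly many zeros in $1/2\le|w|\le2$. Together with Step~2, this contradicts $\deg\gcd(P,R)\to\infty$.
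\end{proof}

\section{Derivative period polynomials}
\label{sec:derivative}

For $m\ge1$ we cannot conjugate, and we obtain only approximate equality of coefficients. This is enough for Proposition~\ref{prop:close}.

\begin{lemma}[Approximate recovery of coefficients]
\label{lem:derivative}
Fix $m\ge1$. Let $f,g$ be newforms of weight $k\ge k_0(m)$ and the same level $N\le k$, and put $M=\lfloor k^{1/4}\rfloor$. If $U_{f,m}$ and $U_{g,m}$ are proportional, then
\[
 |\lambda_f(n)-\lambda_g(n)|\le k\,2^{-k/5}\qquad(n\le M/2).
\]
\end{lemma}

\begin{proof}
Write $\alpha U_{f,m}+\beta U_{g,m}=0$ with $\max(|\alpha|,|\beta|)=1$, and put $c_n=\alpha\lambda_f(n)+\beta\lambda_g(n)$. Let $a=2\pi/\sqrt N$ and $x=s-(k-1)/2$. Differentiating the gamma integral gives
\begin{equation}
 \sum_{n\ge1}c_nn^{-x}Y(s,n)=0\qquad(s\in W_k),
 \label{eq:derivative-sum}
\end{equation}
where
\[
 Y(s,n)=\frac1{\Gamma(s)}\int_0^\infty e^{-u}u^{s-1}\Bigl(\log\frac u{an}\Bigr)^mdu .
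\]
Each fixed moment of $\log(u/s)$ with respect to $e^{-u}u^{s-1}du/\Gamma(s)$ is bounded for $s\ge1$. Hence $Y(s,n)=v^m+O_m((1+|v|)^{m-1})$, where $v=\log(s/(an))$. For large $k$ and $s\in W_k$, it follows that
\[
 Y(s,n)\ge1\quad(n\le M),\qquad Y(s,n)\ll_m(\log k)^m(\log2n)^m\quad(n\ge1).
\]

Suppose that $|c_{n_0}|>2^{-k/5}$ for some $n_0\le M/2$. The function
\[
 \max_{n\le M}\bigl(\log|c_n|-x\log n\bigr)
\]
is convex and piecewise linear in $s$, with at most $M$ pieces. So a single index $n_*$ attains the maximum on a subinterval of $[3k/4,k-1]$ of length at least $k/(5M)$. Choose an integer $s$ in that subinterval at distance at least $k/(20M)$ from both ends, and put $H=|c_{n_*}|n_*^{-x}$.

The slopes for distinct indices differ by at least $1/M$. Therefore
\[
 |c_n|n^{-x}\le He^{-k/(20M^2)}\le He^{-\sqrt k/20}\qquad(n\le M,\ n\ne n_*).
\]
Since $x\ge k/4$, we also have $H\ge2^{-k/5}(M/2)^{-x}\ge2^{k/20}M^{-x}$. The terms with $n>M$ in~\eqref{eq:derivative-sum} contribute $O_m((\log k)^mM^{2-x})$. Thus all terms other than $n=n_*$ contribute
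\[
 \ll_mH(\log k)^m\bigl(Me^{-\sqrt k/20}+M^22^{-k/20}\bigr)=o(H).
\]
The term $n=n_*$ has modulus at least $H$, which contradicts~\eqref{eq:derivative-sum}.

Hence $|c_n|\le2^{-k/5}$ for all $n\le M/2$. By symmetry we may assume $|\alpha|=1$. The lemma then follows from $\alpha(\lambda_f(n)-\lambda_g(n))=c_n-c_1\lambda_g(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derivative}]
Let $C_0$ and $D$ be the constants of Proposition~\ref{prop:close} for $\eps=1/8$, and put $y=\lfloor k^{1/4}\rfloor/2$. If $k\ge CN^C$ with $C$ a large absolute constant, then $y\ge C_0N^{2C_0}k^{1/8}\ge N^2$.

Let $f$ be non-CM. Suppose that $g\ne f$ has the same weight and level, and that $U_{g,m}$ has the same zeros as $U_{f,m}$. Both polynomials have $k-2$ simple zeros \cite[Theorem~1.3]{Jin}. They are therefore proportional, and Lemma~\ref{lem:derivative} applies.

For $p\nmid N$ we have $\chi_f(p)=\lambda_f(p)^2-\lambda_f(p^2)$. So, for such $p\le N$,
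\[
 |\chi_f(p)-\chi_g(p)|\le5k\,2^{-k/5}<1/N .
\]
The quotient $\chi_f(p)/\chi_g(p)$ is a root of unity of order at most $N$, so it equals $1$. Hence $\chi_f=\chi_g$.

If $g$ is non-CM, the pair $(f,g)$ satisfies the hypotheses of Proposition~\ref{prop:close} with $N^2$ in place of $N$. If $g$ has CM, the pair $(f,f')$ from Lemma~\ref{lem:twist} does. In both cases $\Ad f$ belongs to one set of at most $D$ representations, which depends only on $k$ and $N$. Since $\Ad f$ determines $f$ up to twist, the theorem follows.
\end{proof}

\end{document}
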